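\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cvn}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GrMod}{\mathsf{GrMod}}
\DeclareMathOperator{\grmod}{\mathsf{grmod}}
\DeclareMathOperator{\QGr}{\mathsf{QGr}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\newcommand{\sh}[1]{\langle #1\rangle}
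\numberwithin{equation}{section}

\begin{document}

\title{Smoothness of twisted Segre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Ueyama showed that a noetherian twisted Segre product $A\circ_\psi B$ of noetherian Koszul Artin-Schelter regular algebras is a noncommutative graded isolated singularity. We give a short proof of this theorem by realizing $A\circ_\psi B$ as a corner of a matrix algebra of finite global dimension. The proof uses neither the Koszul condition nor the Gorenstein condition, and it bounds the global dimension of $\qgr A\circ_\psi B$ by $\gldim A+\gldim B$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. In geometry, the product $\PP^{n-1}\times\PP^{m-1}$ is a smooth variety. In algebra, the same fact says that the Segre product $\bigoplus_{i}A_i\otimes B_i$ of two polynomial rings $A$ and $B$ has at most an isolated singularity.

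He and Ueyama \cite{HU} allowed $A$ and $B$ to be noncommutative, and deformed the multiplication of the Segre product by a twisting map $\psi:B\otimes A\to A\otimes B$. The resulting algebra is the \emph{twisted Segre product} $A\circ_\psi B$. Their main theorem says that smoothness survives.

\begin{thm}[{\cite[Theorem 1.2]{HU}}]\label{thm.HU}
For noetherian Koszul Artin-Schelter regular algebras $A$ and $B$, every noetherian twisted Segre product $A\circ_\psi B$ is a noncommutative graded isolated singularity. In other words, $\gldim(\qgr A\circ_\psi B)<\infty$.
\end{thm}

The proof in \cite{HU} develops a theory of densely graded algebras and locally torsion modules, and proves a version of Dade's Theorem for them (see also the survey \cite[Section 4]{OUV}). This identifies $\qgr A\circ_\psi B$ with a quotient of a category of bigraded modules over the smash product $A\#_\psi B$. The proof then invokes a theorem on the global dimension of smash products, and the preservation of injective objects by the quotient functor.

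The aim of this note is to prove Theorem \ref{thm.HU} without any of these tools. The argument gives the following more general statement.

\begin{thm}[{Theorem \ref{thm.main}}]\label{thm.intro}
Let $A$ and $B$ be noetherian connected graded algebras of finite global dimension, both generated in degree $1$. If a twisted Segre product $A\circ_\psi B$ is right noetherian, then
\[\gldim(\qgr A\circ_\psi B)\le\gldim A+\gldim B.\]
\end{thm}

To prove it, we give $A_a\otimes B_b$ the weight $a-b$ and arrange finitely many weight spaces of $A\#_\psi B$ into a matrix algebra $\Gamma$. Then $A\circ_\psi B=e\Gamma e$ for an idempotent $e$, and $\Gamma/\Gamma e\Gamma$ is finite dimensional (Lemma \ref{lem.finite}). The free resolutions of $k$ over $A$ and over $B$, used one after the other, bound the global dimension of $\Gamma$ (Proposition \ref{prop.gldim}). Truncating an exact sequence carries this bound over to $\qgr e\Gamma e$ (Lemma \ref{lem.corner}). Besides textbook homological algebra, we quote only the Artin-Zhang formula \eqref{eq.AZ} for $\Ext$ in $\qgr$.

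Both halves of this strategy have precedents. The idea that a sufficiently large finite set of weights gives an algebra of finite global dimension comes from the noncommutative resolutions of commutative invariant rings due to Van den Bergh \cite[Section 8]{VdB} and \v{S}penko and Van den Bergh \cite[Theorem 1.3.1]{SVdB}. The closest construction is Hanihara's $p$-Segre product \cite[Section 3]{Han}, of which $\Gamma$ is a twisted version. Hanihara treats untwisted products, and resolves the simple modules by tensor products of two truncated complexes. We take a wider range of weights, which removes the need for tensor products of complexes and makes the argument insensitive to $\psi$. The passage from $\Gamma$ to $e\Gamma e$ is a variant of the argument of Mori and Ueyama for finite group actions \cite[Lemmas 2.7 and 2.12]{MU}. Finally, the two gradings on $A\#_\psi B$ and the computation in Lemma \ref{lem.finite} follow \cite[Proposition 4.11]{HU}.

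\section{Preliminaries}

Algebras and unadorned tensor products are over $k$. Let $\Lambda$ be a right noetherian $\NN$-graded algebra which is \emph{locally finite}, meaning that $\dim_k\Lambda_n<\infty$ for all $n$. We denote the category of graded right $\Lambda$-modules by $\GrMod\Lambda$, and that of the finitely generated ones by $\grmod\Lambda$. Factoring out the sums of finite dimensional modules gives the quotient categories $\QGr\Lambda$ and $\qgr\Lambda$, with quotient functor $\pi$. For $M\in\GrMod\Lambda$, the truncation $M_{\ge n}=\bigoplus_{i\ge n}M_i$ is a submodule of $M$. By \cite[Proposition 7.2]{AZ},
\begin{equation}\label{eq.AZ}
\Ext^p_{\QGr\Lambda}(\pi M,\pi N)\cong\varinjlim_n\Ext^p_{\GrMod\Lambda}(M_{\ge n},N)\qquad(M,N\in\grmod\Lambda,\ p\ge0).
\end{equation}

\begin{dfn}[{\cite[Definition 2.2]{Ue}}]
The \emph{global dimension} of $\qgr\Lambda$ is the supremum of those $p$ for which the group \eqref{eq.AZ} is nonzero for some $M,N\in\grmod\Lambda$. When it is finite, $\Lambda$ is called a \emph{noncommutative graded isolated singularity}.
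\end{dfn}

Let $J=\rad\Lambda_0\oplus\Lambda_{\ge1}$ be the graded Jacobson radical. Every $M\in\grmod\Lambda$ has a minimal graded projective resolution $Q_\bullet$, and $\Tor_p^\Lambda(M,\Lambda/J)\cong Q_p/Q_pJ$. By the graded Nakayama lemma, $Q_p=0$ when this group vanishes. Hence
\begin{equation}\label{eq.pd}
\pd M\le\pd{}_\Lambda(\Lambda/J)\qquad(M\in\grmod\Lambda),
\end{equation}
where the right-hand side is the projective dimension of $\Lambda/J$ as an ungraded left module.

Now let $A$ and $B$ be \emph{connected} graded algebras, that is, $\NN$-graded algebras with $A_0=B_0=k$. Write $m_A$ and $m_B$ for their multiplications.

\begin{dfn}[{\cite[Section 3]{HU}}]
A \emph{twisting map} is a linear bijection $\psi:B\otimes A\to A\otimes B$ which sends each $B_b\otimes A_a$ into $A_a\otimes B_b$, agrees with the flip on $1\otimes A$ and on $B\otimes1$, and satisfies
\begin{align*}
\psi(m_B\otimes\id)&=(\id\otimes m_B)(\psi\otimes\id)(\id\otimes\psi),\\
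\psi(\id\otimes m_A)&=(m_A\otimes\id)(\id\otimes\psi)(\psi\otimes\id).
\end{align*}
The \emph{smash product} $A\#_\psi B$ is the space $A\otimes B$ with the associative multiplication $(m_A\otimes m_B)(\id\otimes\psi\otimes\id)$. The \emph{twisted Segre product} $A\circ_\psi B$ is its subalgebra $\bigoplus_{n\ge0}A_n\otimes B_n$, graded by $n$.
\end{dfn}

We regard $A=A\otimes1$ and $B=1\otimes B$ as subalgebras of $S=A\#_\psi B$. The multiplication maps $A\otimes B\to S$ and $B\otimes A\to S$ are $\id$ and $\psi$, so both are bijective. In particular, $S$ is free as a right $B$-module and as a right $A$-module, and
\begin{equation}\label{eq.swap}
S=\bigoplus_{a,b\ge0}A_aB_b,\qquad A_aB_b=B_bA_a.
\end{equation}
These properties are symmetric in $A$ and $B$, and they are all we will use about $\psi$.

\section{Global dimension of twisted Segre products}

In this section we prove Theorem \ref{thm.intro}. We begin with a general lemma on idempotents.

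\subsection{Corner algebras}

\begin{lem}\label{lem.corner}
Let $\Gamma$ be a locally finite $\NN$-graded algebra and $e\in\Gamma_0$ an idempotent, such that $\Gamma$ and $R=e\Gamma e$ are right noetherian. Let $d\ge0$, and assume that
\begin{enumerate}
\item $\Gamma/\Gamma e\Gamma$ is finite dimensional;
\item every module in $\grmod\Gamma$ has projective dimension at most $d$.
\end{enumerate}
Then $\gldim(\qgr R)\le d$.
\end{lem}

\begin{proof}
Let $p>d$. By \eqref{eq.AZ}, it is enough to show that, for all $M,N\in\grmod R$, each class in $\Ext^p_{\GrMod R}(M,N)$ restricts to zero on $M_{\ge n}$ for $n\gg0$. Since $R$ is right noetherian, such a class is represented by an exact sequence
\[\xi:\quad0\longrightarrow N\longrightarrow E_p\longrightarrow\cdots\longrightarrow E_1\longrightarrow M\longrightarrow0\]
in $\grmod R$.

Consider the complex $\eta=\xi\otimes_Re\Gamma$ in $\grmod\Gamma$. The functor $(-)e$ is exact and $\eta e\cong\xi$, so the homology modules of $\eta$ are annihilated by $e$. They are finitely generated because $\Gamma$ is right noetherian, so they are finite dimensional by (1). Hence $\eta_{\ge n}$ is exact for $n\gg0$, and its Yoneda class is zero by (2).

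Applying the exact functor $(-)e$, we find that the class of $\xi_{\ge n}$ in $\Ext^p_{\GrMod R}(M_{\ge n},N_{\ge n})$ is zero. The inclusion $\xi_{\ge n}\to\xi$ is a morphism of extensions. Therefore the pullback of $[\xi]$ along $M_{\ge n}\to M$ equals the pushout of $[\xi_{\ge n}]$ along $N_{\ge n}\to N$, which is zero.
\end{proof}

\subsection{Matrix algebras from smash products}

\begin{cvn}\label{cvn}
From now on, $A$ and $B$ are noetherian connected graded algebras generated in degree $1$, of finite global dimensions $d_A$ and $d_B$. We fix a twisting map $\psi$, and put $S=A\#_\psi B$ and $R=A\circ_\psi B$. The minimal graded free resolutions of the left modules ${}_Ak$ and ${}_Bk$ have finitely generated terms and lengths at most $d_A$ and $d_B$. We fix an integer $\ell\ge0$ such that all terms of both resolutions are generated in degrees between $0$ and $\ell$.
\end{cvn}

Since $A$ and $B$ are generated in degree $1$, \eqref{eq.swap} gives
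\begin{equation}\label{eq.prod}
(A_aB_b)(A_{a'}B_{b'})=A_{a+a'}B_{b+b'}\qquad(a,b,a',b'\ge0).
\end{equation}
We say that the elements of $A_aB_b$ have \emph{weight} $a-b$ and \emph{degree} $b$. Weights are written as superscripts and degrees as subscripts. Thus $S^i=\bigoplus_{n\ge0}A_{n+i}B_n$, where $A_a=0$ for $a<0$, and $S^0=R$. Define an algebra of $(2\ell+1)\times(2\ell+1)$ matrices, together with an $\NN$-grading on it, by
\[\Gamma=\bigl(S^{i-j}\bigr)_{-\ell\le i,j\le\ell},\qquad\Gamma_n=\bigl(A_{n+i-j}B_n\bigr)_{-\ell\le i,j\le\ell}.\]
It is locally finite. Let $e_{-\ell},\dots,e_\ell$ be the diagonal matrix units, and put $e=e_0$. Then $e\Gamma e=R$ as graded algebras. The algebra $\Gamma_0$ is lower triangular with $k$ in each diagonal position. So the graded Jacobson radical $J$ of $\Gamma$ consists of the matrices whose diagonal entries lie in $R_{\ge1}$, and $\Gamma/J\cong k^{2\ell+1}$.

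\begin{lem}\label{lem.finite}
The algebra $\Gamma/\Gamma e\Gamma$ is finite dimensional. If $R$ is right noetherian, then so is $\Gamma$.
\end{lem}

\begin{proof}
The $(i,j)$ entry of $\Gamma e\Gamma$ is $S^iS^{-j}$. For $n\ge2\ell$ and $|i|,|j|\le\ell$, \eqref{eq.prod} gives
\[A_{n+i-j}B_n=(A_{\ell+i}B_\ell)(A_{n-\ell-j}B_{n-\ell})\subseteq S^iS^{-j}.\]
Thus $\Gamma_{\ge2\ell}\subseteq\Gamma e\Gamma$, which proves the first assertion.

By \eqref{eq.prod} again, $S^i=A_iR$ and $S^{-i}=B_iR$ for $i\ge0$. So $\Gamma$ is finitely generated as a right module over its subalgebra $R\cdot1_\Gamma$ of scalar matrices. This proves the second assertion.
\end{proof}

\begin{prop}\label{prop.gldim}
The left $\Gamma$-module $\Gamma/J$ has projective dimension at most $d_A+d_B$.
\end{prop}

\begin{proof}
We work with left $S$-modules $X=\bigoplus_{i\in\ZZ}X^i$ graded by weight, and write $X\sh{j}$ for the shift given by $X\sh{j}^i=X^{i-j}$. The column vectors
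\[\Phi(X)=\bigoplus_{|i|\le\ell}X^i\]
form a left $\Gamma$-module under matrix multiplication, and the functor $\Phi$ is exact. For $|j|\le\ell$, the module $\Phi(S\sh{j})=\Gamma e_j$ is projective. Moreover, $\Gamma/J\cong\bigoplus_{|j|\le\ell}\Phi(k\sh{j})$, where $k$ is the trivial $S$-module placed in weight $0$. So we must show that $\pd\Phi(k\sh{j})\le d_A+d_B$.

Suppose first that $j\le0$. By \eqref{eq.swap}, $SA_{\ge1}=A_{\ge1}S$ is a two-sided ideal, and the quotient algebra is $B$. Let
\[\overline B=S/SA_{\ge1}\cong S\otimes_Ak\]
be this quotient, viewed as a left $S$-module. It lives in weights $\le0$. We claim that
\begin{equation}\label{eq.claim}
\pd\Phi(\overline B\sh{t})\le d_A\qquad\text{for all }t\le0.
\end{equation}
If $t<-\ell$, then $\overline B\sh{t}$ lives in weights $<-\ell$, so $\Phi(\overline B\sh{t})=0$. Let $-\ell\le t\le0$. Applying the exact functor $S\otimes_A-$ to the resolution of ${}_Ak$ and shifting, we obtain a resolution of $\overline B\sh{t}$, of length at most $d_A$, by direct sums of modules $S\sh{t+a}$ with $0\le a\le\ell$. Since $|t+a|\le\ell$, the functor $\Phi$ turns it into a projective resolution. This proves \eqref{eq.claim}.

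Now regard the resolution of ${}_Bk$ as a complex of $S$-modules through the surjection $S\to B$. A generator of degree $b$ has weight $-b$. After shifting, we obtain a resolution of $k\sh{j}$, of length at most $d_B$, by direct sums of modules $\overline B\sh{j-b}$ with $b\ge0$. Since $j-b\le0$, applying $\Phi$ and \eqref{eq.claim} gives $\pd\Phi(k\sh{j})\le d_A+d_B$.

For $j\ge0$, interchange $A$ and $B$ and reverse the signs of the weights. Explicitly, $\overline A=S/SB_{\ge1}$ satisfies $\pd\Phi(\overline A\sh{t})\le d_B$ for all $t\ge0$, and $k\sh{j}$ has a resolution of length at most $d_A$ by direct sums of modules $\overline A\sh{j+a}$ with $a\ge0$.
\end{proof}

\subsection{Twisted Segre products of regular algebras}

We can now combine the three results above.

\begin{thm}\label{thm.main}
Let $A$, $B$ and $\psi$ be as in Convention \ref{cvn}. If $A\circ_\psi B$ is right noetherian, then $\gldim(\qgr A\circ_\psi B)\le d_A+d_B$.
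\end{thm}

\begin{proof}
By Lemma \ref{lem.finite}, $\Gamma$ is right noetherian and $\Gamma/\Gamma e\Gamma$ is finite dimensional. By Proposition \ref{prop.gldim} and \eqref{eq.pd}, every module in $\grmod\Gamma$ has projective dimension at most $d_A+d_B$. Since $e\Gamma e=A\circ_\psi B$, Lemma \ref{lem.corner} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.HU}]
A Koszul algebra is connected and generated in degree $1$, and an Artin-Schelter regular algebra has finite global dimension by definition. Hence Theorem \ref{thm.main} applies.
\end{proof}

\begin{rem}
As in \cite{HU}, the smash product $S$ is not assumed to be noetherian. This is the reason for keeping only finitely many weights. It makes $\Gamma$ finite over $R$, hence right noetherian, so that a single truncation removes all the homology in the proof of Lemma \ref{lem.corner}.
\end{rem}

\end{document}
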